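\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\Nth}{{\cal N}_{\rm thresh}}
\newcommand{\Lth}{L_{\rm thresh}}
\newcommand{\ls}{\lambda_{\rm sym}}
\newcommand{\e}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\begin{document}
\title{Uniqueness of Ground States and the Exact Symmetry Breaking Threshold in a Gross-Pitaevskii Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The focusing cubic Gross-Pitaevskii equation with two equal attractive delta wells is a basic model of symmetry breaking in Bose-Einstein condensates. Jackson and Weinstein showed that asymmetric states bifurcate from the symmetric state, which then becomes unstable. We determine the ground states of this model for every well strength, every separation and every boson number $\cN$. The ground state is unique up to phase and reflection. It is symmetric exactly when $\cN\le\Nth$, where $\Nth$ is given by two explicit elliptic integrals. The bifurcation is always supercritical, and the asymmetric branch has no turning points and no secondary bifurcations. There are no other local energy minimizers, and a positive standing wave is orbitally stable if and only if it is a ground state.
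\end{abstract}

\section{Introduction}

An attractive Bose-Einstein condensate in a trap with two identical wells is subject to competing effects. Tunneling spreads it evenly over the wells, while the interaction favors concentration in one of them. Aschbacher {\it et al} \cite{AFGST} proved, for Hartree equations, that the second effect wins when the boson number is large. Their variational argument does not say where the symmetry is lost, or whether it is lost only once.

To study the transition, Jackson and Weinstein \cite{JW} considered the Gross-Pitaevskii equation (GP/NLS)
\be
\mathrm{i}\psi_t=-\psi_{xx}-2|\psi|^2\psi+\e\, v(x)\psi,\qquad v(x)=-\delta(x-L)-\delta(x+L),
\label{eq:GP}
\ee
with $\e,L>0$. The flow conserves the energy and the boson number,
\[
\cH[\psi]=\int\left(|\psi'|^2-|\psi|^4\right)\dd x-\e|\psi(-L)|^2-\e|\psi(L)|^2,\qquad
\cN[\psi]=\int|\psi|^2\dd x .
\]
At fixed frequency $-\lambda^2$ they found a critical separation $\Lth(\lambda)$, beyond which a pair of asymmetric states exists and the symmetric state is unstable. Their continuity argument does not count the asymmetric states. The stability of these states rests on identifying them with the energy minimizers, and this identification is not proved in \cite{JW}.

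Later work has treated general double wells. For well separated wells, or in the semiclassical limit, the bifurcation and the exchange of stability are established by reduction to two modes \cite{KKSW,FS}; see \cite{CMMMS} for a recent account. Kirr, Kevrekidis and Pelinovsky \cite{KKP} removed the separation hypothesis for bounded potentials. They prove that a bifurcation occurs, and express its direction and stability through coefficients whose signs they determine at large separation. The absence of further bifurcations is observed there numerically. Kirr and Natarajan \cite{KN} continue the branches globally and find their limits at large frequency. The work closest to ours is that of Rusin, Marangell and Susanto \cite{RMS}, on (\ref{eq:GP}) with equal or unequal wells. They reduce the matching conditions to cubic equations and prove an instability criterion. The criterion is inconclusive for the asymmetric states, whose stability they check numerically. To our knowledge, uniqueness of the ground state for all $\cN$ and stability of the whole asymmetric branch have not been proved for (\ref{eq:GP}) at any separation.

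\bigskip
For all $\e>0$ and $L>0$ we prove
\begin{itemize}
\item[(A)] {\it uniqueness of the ground state at each $\cN$, up to phase and reflection, and the absence of other local minimizers;}
\item[(B)] {\it that symmetry is broken exactly once, in a supercritical pitchfork, at an explicit threshold $\Nth$ which decreases strictly with $L$;}
\end{itemize}
and
\begin{itemize}
\item[(C)] {\it that the ground states, including the one at the bifurcation point, are orbitally stable, and all other positive standing waves are linearly and nonlinearly unstable.}
\end{itemize}
The precise statement is Theorem \ref{thm:main}. A global description of this kind was obtained by Adami and Noja \cite{AN} for a single $\delta'$ defect, where the states consist of two soliton tails. Here an arc of a periodic orbit lies between the tails and must be controlled.

We use the phase plane construction of \cite{JW}. The main new observation is that an asymmetric state uses two roots of a cubic, and that the {\it third} root determines both $L$ and $\cN$, through integrals whose monotonicity is easy to read off. This follows from the classical addition theorem for elliptic functions. On the symmetric branch we use a comparison argument for $\psi'/\psi$. Both arguments use the cubic nonlinearity and the equality of the wells. We do not treat other nonlinearities, or the dynamical stability of sign-changing states.

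\section{Overview of ground states and the main result}

{\it Nonlinear bound states} are solutions $\mathrm{e}^{\mathrm{i}\lambda^2t}\psi(x)$ of (\ref{eq:GP}) with $\lambda>0$ and $0\ne\psi\in H^1(\mathbb{R})$. A real profile satisfies
\be
\psi''=\lambda^2\psi-2\psi^3\quad(x\ne\pm L),\qquad
\psi'(x^+)-\psi'(x^-)=-\e\psi(x)\quad(x=\pm L).
\label{eq:ode}
\ee
A {\it ground state} is a minimizer of $\cH$ at fixed $\cN>0$. A bound state is {\it orbitally stable} if solutions which start $H^1$-close to the circle $\{\mathrm{e}^{\mathrm{i}\theta}\psi\}$ stay close to it for all time. The linearization about $\psi$ involves the self-adjoint operators
\[
\cL_+=-\partial_x^2+\e v+\lambda^2-6\psi^2,\qquad
\cL_-=-\partial_x^2+\e v+\lambda^2-2\psi^2,
\]
whose signs are opposite to those in \cite{JW}. Both have form domain $H^1$ and essential spectrum $[\lambda^2,\infty)$. Let $\cQ$ be the quadratic form of $\cL_+$, and let $P$ be the number of its negative eigenvalues. Since $\cL_+\psi=-4\psi^3$, we always have $P\ge1$.

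The following standard facts are proved in the appendix.

\begin{prop}\label{prop:var}
(I) Ground states exist for every $\cN>0$, and the set of ground states with given $\cN$ is stable in $H^1$ under the flow.

\noindent (II) Every local minimizer of $\cH$ at fixed $\cN>0$ is, up to a constant phase, a positive bound state with $P=1$.
\end{prop}

The linear ground state has frequency $-\ls^2$, where $\ls\in(\e/2,\e)$ is the root of $2\lambda=\e(1+\mathrm{e}^{-2\lambda L})$. For $s\ge\e/2$ and $r>0$, put
\be
c=\e(2s+\e),\qquad R(y)=r(1-y^2)+s^2y^2+c\,y^4,
\label{eq:R}
\ee
\be
I(s,r)=\int_0^1\frac{\mathrm{d}y}{\sqrt{R(y)}},\qquad
M(s,r)=c\int_0^1\frac{y^2\dd y}{\sqrt{R(y)}} .
\label{eq:IM}
\ee
The function $I$ decreases strictly in each variable, and $I(2q+\e/2,q^2)$ decreases from $\infty$ to $0$ as $q$ runs over $(0,\infty)$. Let $q>0$ be the unique root of
\be
I(2q+\e/2,\,q^2)=2L,
\label{eq:q}
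\ee
and define
\be
\lambda_*=\sqrt{3q^2+2\e q+\e^2/4},\qquad \Nth=2\lambda_*-M(2q+\e/2,\,q^2).
\label{eq:thresh}
\ee

\begin{thm}\label{thm:main}
Let $\e>0$ and $L>0$ be arbitrary.

\noindent (I) For each $\cN>0$ the ground state is unique up to a constant phase and the reflection $x\mapsto-x$. It is even if and only if $\cN\le\Nth$. Every local minimizer of $\cH$ at fixed $\cN$ is a ground state.

\noindent (II) Up to reflection, there is one positive ground state $\psi_\lambda$ for each $\lambda>\ls$, and there are no others. The function $\cN[\psi_\lambda]$ increases continuously from $0$ to $\infty$ and equals $\Nth$ at $\lambda_*$. For $\lambda\ne\lambda_*$ we have $\mathrm{d}\cN/\mathrm{d}\lambda>0$ and $\ker\cL_+=\{0\}$. The asymmetric branch $\lambda>\lambda_*$ is given by
\be
I(s,r)=2L,\qquad \lambda^2=s^2-r,\qquad \cN=2\lambda-M(s,r),\qquad s>2q+\e/2 .
\label{eq:branch}
\ee
As $\cN\downarrow\Nth$ it joins the symmetric branch, and
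$|\psi_\lambda(L)^2-\psi_\lambda(-L)^2|\sim C(\cN-\Nth)^{1/2}$ with $C>0$.

\noindent (III) Every ground state is orbitally stable. Every other positive bound state is orbitally unstable, and its linearization has a real positive eigenvalue.

\noindent (IV) For fixed $\e$, the threshold $\Nth$ is strictly decreasing in $L$. Moreover
\[
\Nth=\frac{\ln(2+\sqrt3)}{L}+O(\e)\quad(\e L\to0),\qquad
\Nth\sim2\e\,\mathrm{e}^{-\e L}\quad(\e L\to\infty).
\]
\end{thm}

In section \ref{sec:states} we construct a curve of bound states, called {\it principal}, along which $\cN$ increases. In section \ref{sec:stab} we show that all other positive states have $P\ge2$. Proposition \ref{prop:var} then identifies the principal states with the ground states.

\section{Nonlinear bound states in the phase plane}\label{sec:states}

Let $\psi$ be a positive bound state and set $w=\psi'/\psi$. Away from the defects,
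\be
w'=\lambda^2-w^2-2\psi^2,\qquad w''=-2(\lambda^2-w^2)\,w .
\label{eq:w}
\ee
The quantity $\lambda^2\psi^2-\psi^4-\psi'^2=\psi^2(\lambda^2-\psi^2-w^2)$ is constant on each of the three intervals cut out by the defects. It vanishes on the outer two. We denote its value on $(-L,L)$ by $h$.

On the outer intervals $\psi$ is a translate of $\lambda\sech\lambda x$, with $\psi^2=\lambda^2-w^2=-w'$. We label the two tails by
\[
\alpha_1=w(-L^-),\qquad \alpha_2=-w(L^+),\qquad |\alpha_j|<\lambda .
\]
The values of $\psi^2$ at the defects are $\rho_j=\lambda^2-\alpha_j^2$, and the tails contribute $\lambda-\alpha_j$ to $\cN$. The jump conditions give $w(-L^+)=\alpha_1-\e$ and $w(L^-)=\e-\alpha_2$. Hence
\be
h=F(\alpha_1)=F(\alpha_2),\qquad F(\alpha)=\e(2\alpha-\e)(\lambda^2-\alpha^2).
\label{eq:F}
\ee

Suppose $h\le0$. Then $\alpha_j\le\e/2$, so $w(-L^+)<0<w(L^-)$. This is impossible, because $w'=h/\psi^2-\psi^2<0$ between the defects. Therefore
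\[
h>0,\qquad \e/2<\alpha_j<\lambda,\qquad |w|<\lambda .
\]
Since $F'(\alpha)=2\e(\lambda^2-3\alpha^2+\e\alpha)$, the function $F$ has a single critical point $\alpha_*$ in $(\e/2,\lambda)$, determined by
\be
\lambda^2=3\alpha_*^2-\e\alpha_* .
\label{eq:astar}
\ee
By uniqueness for the initial value problem, $\psi$ is even if and only if $\alpha_1=\alpha_2$. Otherwise $\alpha_*$ lies strictly between $\alpha_1$ and $\alpha_2$.

Between the defects, $\psi$ is either the constant $\lambda/\sqrt2$ or the restriction of
\be
u(x)=a\dn(a(x-x_0),k),\qquad a^2+b^2=\lambda^2,\quad a^2b^2=h,\quad k^2=1-b^2/a^2,
\label{eq:dn}
\ee
with $a>b>0$. The period of $u$ is $T=2K(k)/a$. The zeros of $u'$ are simple and lie $T/2$ apart.

\subsection{Symmetric states}

Write $\alpha=\alpha_1=\alpha_2$ and $\rho=\lambda^2-\alpha^2$. The slope $w$ can be positive, negative or identically zero on $(0,L)$. To treat these cases together we use the parameter $g$ defined by $w'(L^-)=g\,w(L^-)$. By (\ref{eq:w}), this relation reads
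\be
\lambda^2=\alpha^2+2\e\alpha-\e^2+g(\alpha-\e),
\label{eq:g1}
\ee
or equivalently
\be
\lambda^2-3\alpha^2+\e\alpha=(\alpha-\e)(g-2\alpha+\e).
\label{eq:g2}
\ee

For $\lambda>\e/2$ and $g>0$, equation (\ref{eq:g1}) has one positive root $\alpha=\alpha(g,\lambda)$. It exceeds $\e/2$ and satisfies $\partial_g\alpha=(\e-\alpha)/(2\alpha+2\e+g)$. We note three consequences.
\begin{enumerate}
\item $|\alpha-\e|$ is nonincreasing in $g$.
\item $g-2\alpha+\e$ is strictly increasing in $g$. It vanishes at $g_*=2\alpha_*-\e$, where $\alpha=\alpha_*$.
\item $\alpha<\lambda$ exactly when $g<g_0$. Here $g_0=\e(2\lambda-\e)/(\e-\lambda)$ if $\lambda<\e$, and $g_0=\infty$ otherwise. In particular $g_*<g_0$.
\end{enumerate}

We call an even positive state {\it principal} if, for some $g\in[g_*,g_0)$, we have $\alpha=\alpha(g,\lambda)$ and $w=(\e-\alpha)\phi$ on $[0,L)$, where $\phi>0$ on $(0,L]$ and
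\be
\phi''=-2\left(\lambda^2-(\e-\alpha)^2\phi^2\right)\phi,\qquad
\phi(0)=0,\quad\phi(L)=1,\quad\phi'(L)=g .
\label{eq:phi}
\ee
Since $|w|<\lambda$, the function $\phi$ is concave. Thus
\be
\phi'\ge g\ge2\alpha-\e>0,\qquad gL\le1 .
\label{eq:concave}
\ee
The first integral of (\ref{eq:phi}) gives $L=\tau(g,\lambda)$, where
\[
\tau(g,\lambda)=\int_0^1\Big[g^2+(1-y^2)\big(2\lambda^2-(\e-\alpha)^2(1+y^2)\big)\Big]^{-1/2}\dd y .
\]
We set $\Lth(\lambda)=\tau(g_*,\lambda)$. The condition $\alpha=\alpha_*$ is the tangency condition by which the threshold is defined in \cite{JW}.

\begin{prop}\label{prop:sym}
A principal symmetric state exists if and only if $\lambda>\ls$ and $L\le\Lth(\lambda)$. It is unique and depends smoothly on $\lambda$.
\end{prop}

\begin{proof}
Suppose $L=\tau(g,\lambda)$ with $0<g<g_0$. Solve the differential equation in (\ref{eq:ode}) backward from $x=L$, with $\psi^2=\lambda^2-\alpha^2$ and $w=\e-\alpha$ there. The solution stays positive because $h=F(\alpha)>0$. By (\ref{eq:w}) and (\ref{eq:g1}), $w=(\e-\alpha)\phi$, where $\phi$ solves the equation in (\ref{eq:phi}) with $\phi(L)=1$ and $\phi'(L)=g$. This $\phi$ first vanishes at $L-\tau=0$. Reflecting and attaching the tails gives an even bound state. So it suffices to solve $\tau=L$ with $g\in[g_*,g_0)$.

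Property 1 gives $\partial_g\tau<0$. If $\lambda\ge\e$, then $\tau\le1/g\to0$ as $g\to g_0$. If $\lambda<\e$, then $\alpha\to\lambda$ as $g\to g_0$, and
\[
\tau\to\int_0^{\e-\lambda}\frac{\mathrm{d}w}{\lambda^2-w^2}=\frac1{2\lambda}\ln\frac{\e}{2\lambda-\e}.
\]
This limit is less than $L$ exactly when $\lambda>\ls$. Smoothness follows from the implicit function theorem.
\end{proof}

\begin{prop}\label{prop:symmass}
At every principal symmetric state, $\mathrm{d}\cN/\mathrm{d}\lambda>0$.
\end{prop}

\begin{proof}
Let a dot denote the derivative with respect to $\mu=\lambda^2$ at fixed $\e$ and $L$. We first show that $\dot\rho>0$. On $[0,L]$ we have $\dot w''=(6w^2-2\mu)\dot w-2w$, with
\[
\dot w(0)=0,\qquad \dot w(L)=-\dot\alpha,\qquad \dot w'(L)=2(\alpha+\e)\dot\alpha-1 .
\]
The last condition comes from $w'(L)=\alpha^2+2\e\alpha-\e^2-\mu$.

Let $\zeta$ solve $\zeta''=(6w^2-2\mu)\zeta$ with $\zeta(0)=0$ and $\zeta'(0)>0$. Then $(\zeta'\phi-\zeta\phi')'=4w^2\zeta\phi$, so $\zeta/\phi$ is nondecreasing as long as it is positive. Hence $\zeta>0$ on $(0,L]$. With the normalization $\zeta(L)=1$ we obtain $\zeta\le\phi$ and $\zeta'(L)\ge g$. Green's formula for $\dot w$ and $\zeta$ gives
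\[
\big(2\alpha+2\e+\zeta'(L)\big)\,\dot\alpha=1+2(\alpha-\e)\int_0^L\phi\zeta\dd x .
\]
By (\ref{eq:concave}), the coefficient of $\dot\alpha$ exceeds $4\alpha$, and
\[
0<\int_0^L\phi\zeta\dd x\le\int_0^L\phi^2\,\frac{\phi'}{g}\dd x=\frac1{3g}.
\]
Since $2(\alpha-\e)<g$, the right side of Green's formula is less than $4/3$. Thus $2\alpha\dot\alpha<2/3$, and $\dot\rho=1-2\alpha\dot\alpha>0$.

Next we differentiate a Pohozaev identity, a device also used in \cite{KKP}. Multiplying the equation by $\psi$, and integrating the first integral, we get
\[
\int\psi'^2+\mu\cN-2\int\psi^4=2\e\rho,\qquad
\int\psi'^2-\mu\cN+\int\psi^4=-2Lh .
\]
Hence $2\mu\cN=3\int\psi^4+2\e\rho+2Lh$. From $\cL_+\dot\psi=-\psi$ and $\cL_+\psi=-4\psi^3$ we find $4\int\psi^3\dot\psi=\cN$. Therefore $2\mu\dot\cN=\cN+2\e\dot\rho+2L\dot h$. Substituting $h=\e(2\alpha-\e)\rho$ and $\dot\alpha=(1-\dot\rho)/2\alpha$, and using (\ref{eq:g2}), we obtain
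\[
2\mu\dot\cN=\cN+\frac{2\e}{\alpha}\left(L\rho+D\dot\rho\right),\qquad
D=\alpha-L(\alpha-\e)(g-2\alpha+\e).
\]
By (\ref{eq:concave}), $0\le L(g-2\alpha+\e)\le1$. So $D\ge\min(\alpha,\e)>0$, and $\dot\cN>0$.
\end{proof}

\subsection{Asymmetric states}

We need the classical addition theorems for elliptic integrals of the first and second kinds. We include a proof in the form used below. Let $Z(d)=\sn(ad)/(a\cn(ad))$. This function has period $T$ and increases from $-\infty$ to $\infty$ on $(-T/2,T/2)$, where
\be
Z'=\sqrt{(1+a^2Z^2)(1+b^2Z^2)}=\sqrt{1+\lambda^2Z^2+hZ^4}.
\label{eq:Z}
\ee

\begin{lem}\label{lem:add}
Let $u$ be given by (\ref{eq:dn}). For all $x$ and $d$,
\be
a\cn(ad)\left(u(x+d)^2-u(x)^2\right)=\sn(ad)\,\partial_x\big(u(x)u(x+d)\big).
\label{eq:add1}
\ee
For $0<d<T/2$,
\be
\int_x^{x+d}u^2=Z(d)\,u(x)u(x+d)-h\int_0^dZ^2 .
\label{eq:add2}
\ee
\end{lem}

\begin{proof}
Put $\tilde u=u(\cdot+d)$, $A=\tilde u^2-u^2$ and $B=(u\tilde u)'$. The differential equation gives
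\[
A'B-AB'=2u\tilde u\left[\tilde u'^2-u'^2-(\tilde u^2-u^2)(\lambda^2-u^2-\tilde u^2)\right].
\]
This vanishes because $u$ and $\tilde u$ have the same $h$. The analytic functions $A$ and $B$ are therefore linearly dependent. At $x_0$ they equal $-a^2k^2\sn^2(ad)$ and $-a^3k^2\sn(ad)\cn(ad)$. This proves (\ref{eq:add1}) when $\sn(ad)\ne0$, and the other values of $d$ follow by continuity.

By (\ref{eq:add1}), $\int_x^{x+d}u^2-Z(d)u(x)u(x+d)$ does not depend on $x$. Evaluate it at $x=x_0$. It vanishes for $d=0$, and its derivative in $d$ is
\[
a^2\left(1-\frac{\dn^2(ad)}{\cn^2(ad)}\right)=-a^2b^2Z^2=-hZ^2 . \qedhere
\]
\end{proof}

\begin{prop}\label{prop:asym}
(I) For an asymmetric positive bound state, put $s=\alpha_1+\alpha_2-\e/2$ and $r=s^2-\lambda^2$. Then
\be
s>\e/2,\qquad r>0,\qquad \Delta:=(s-\e/2)^2-4r>0,
\label{eq:region}
\ee
\be
\{\alpha_1,\alpha_2\}=\left\{\tfrac12\big(s+\e/2\pm\sqrt\Delta\big)\right\},\qquad h=c\,r .
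\label{eq:roots}
\ee
Moreover $I(s,r)<T/2$, and $2L=I(s,r)+nT$ for an integer $n\ge0$.

\noindent (II) Conversely, let $(s,r)$ satisfy (\ref{eq:region}), and put $\lambda^2=s^2-r$ and $2L=I(s,r)$. Then each ordering of the roots (\ref{eq:roots}) determines exactly one positive bound state. It has $n=0$ and $\cN=2\lambda-M(s,r)$.
\end{prop}

We call the asymmetric states with $n=0$ {\it principal}.

\begin{proof}
(I) The roots of the cubic $F-h$ have sum $\e/2$, and the sum of their pairwise products is $-\lambda^2$. Two of them are $\alpha_1\ne\alpha_2$, so the third is $-s$. With $\sigma=\alpha_1+\alpha_2=s+\e/2$ we get
\be
\alpha_1\alpha_2=s\sigma-\lambda^2,\qquad h=F(-s)=cr .
\label{eq:vieta}
\ee
Thus $r>0$ and $(\alpha_1-\alpha_2)^2=\Delta$. Also $s>\e/2$, because $\alpha_j>\e/2$. This proves (\ref{eq:region}) and (\ref{eq:roots}).

By (\ref{eq:vieta}), $(\lambda\pm\alpha_1)(\lambda\pm\alpha_2)=\sigma(s\pm\lambda)$. Multiplying these two identities gives
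\be
\psi(-L)\psi(L)=\sigma\sqrt r .
\label{eq:prod}
\ee
Now take $x=-L$ and $d=2L$ in (\ref{eq:add1}). In the notation of the last proof,
\[
A=\rho_2-\rho_1=\sigma(\alpha_1-\alpha_2),\qquad
B=\psi(-L)\psi(L)\big(w(-L^+)+w(L^-)\big)=\sigma\sqrt r\,(\alpha_1-\alpha_2).
\]
Both are nonzero, so $Z(2L)=1/\sqrt r$. By (\ref{eq:Z}), the root of $Z(d)=1/\sqrt r$ in $(0,T/2)$ is
\[
\int_0^{1/\sqrt r}\frac{\mathrm{d}Z}{\sqrt{1+\lambda^2Z^2+crZ^4}}
=\int_0^1\frac{\mathrm{d}y}{\sqrt{r+\lambda^2y^2+cy^4}}=I(s,r),
\]
where $Z=y/\sqrt r$. The other roots differ from this one by multiples of $T$.

(II) The numbers (\ref{eq:roots}) exceed $\e/2$, have sum $s+\e/2$, and satisfy the first relation in (\ref{eq:vieta}). Hence $F(\alpha_j)=F(-s)=cr>0$, and so $\alpha_j<\lambda$. The distinct points
\[
\sqrt{\rho_1}\,(1,\ \alpha_1-\e),\qquad \sqrt{\rho_2}\,(1,\ \e-\alpha_2)
\]
of the $(\psi,\psi')$ plane therefore lie on the same periodic orbit. The flow carries the first to the second in a time $d\in(0,T)$. Attaching the tails gives a bound state for wells a distance $d$ apart, and (I) shows that $d=I(s,r)$.

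By (\ref{eq:prod}), $Z(2L)\psi(-L)\psi(L)=\sigma$. The substitution used above gives $h\int_0^{2L}Z^2=M(s,r)$. So (\ref{eq:add2}) yields $\int_{-L}^L\psi^2=\sigma-M$. The tails add $2\lambda-\sigma$.
\end{proof}

\begin{prop}\label{prop:asymmass}
Fix $\e$ and $L$. Principal asymmetric states exist if and only if $\lambda>\lambda_*$. For each such $\lambda$ there is exactly one pair of mirror images, given by (\ref{eq:branch}). The quantities $\lambda$, $\cN$ and $\Delta$ are smooth functions of $s\ge2q+\e/2$ with positive derivatives.
\end{prop}

\begin{proof}
We have $\partial_sI<0$ and $\partial_rI<0$. For fixed $s$, $I\to\infty$ as $r\to0$ and $I\to0$ as $r\to\infty$. So $I(s,r)=2L$ defines a smooth function $r(s)$ on $[\e/2,\infty)$, with $r'<0$. Consequently $\Delta'>0$. By (\ref{eq:q}), $\Delta$ vanishes at $s_*=2q+\e/2$, where $r=q^2$ and $\lambda=\lambda_*$. Thus (\ref{eq:region}) holds exactly for $s>s_*$. For $s\ge s_*$,
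\[
\lambda'=\frac{2s-r'}{2\lambda}>\frac s\lambda>1,
\]
so $s\mapsto\lambda$ maps $(s_*,\infty)$ bijectively onto $(\lambda_*,\infty)$.

Along this curve the derivative of $R$ with respect to $s$ is
\[
S(y)=r'(1-y^2)+2sy^2+2\e y^4,
\]
which is strictly increasing on $[0,1]$. Since $I$ is constant, $\int_0^1SR^{-3/2}\dd y=0$. So $S$ changes sign once, at some $y_0$, and
\[
\int_0^1y^2SR^{-3/2}\dd y=\int_0^1(y^2-y_0^2)SR^{-3/2}\dd y>0 .
\]
Using $R>cy^4$ and $c\ge2\e^2$, we find
\[
\frac{\mathrm{d}M}{\mathrm{d}s}=2\e\int_0^1y^2R^{-1/2}\dd y-\frac c2\int_0^1y^2SR^{-3/2}\dd y<\frac{2\e}{\sqrt c}\le\sqrt2 .
\]
Therefore $\mathrm{d}\cN/\mathrm{d}s>2-\sqrt2$.
\end{proof}

\subsection{The bifurcation point}

\begin{prop}\label{prop:join}
We have $\ls<\lambda_*$, and principal symmetric states exist exactly for $\ls<\lambda\le\lambda_*$. Within this range, $g=g_*$ if and only if $\lambda=\lambda_*$. As $\lambda\downarrow\lambda_*$, the principal asymmetric states converge in $H^1$ to the principal symmetric state at $\lambda_*$, whose boson number is $\Nth$.
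\end{prop}

\begin{proof}
For $\lambda>\e/2$ put $p=\alpha_*-\e/2$. By (\ref{eq:astar}), $\lambda^2=3p^2+2\e p+\e^2/4$. We claim that
\be
2\Lth(\lambda)=I(2p+\e/2,\,p^2).
\label{eq:Lth}
\ee
By continuity it is enough to consider $\lambda^2\ne2\e^2$, that is, $\alpha_*\ne\e$. Keep $\lambda$ fixed and let $s\uparrow2p+\e/2$, with $r=s^2-\lambda^2$. Then $r\to p^2$, $\Delta\downarrow0$ and $\alpha_j\to\alpha_*$. The states of Proposition \ref{prop:asym}(II) converge to an even state with $\alpha=\alpha_*$, for wells a distance $2\tilde L=I(2p+\e/2,p^2)$ apart.

This state is not constant between the wells, and $2\tilde L\le T/2$. Hence $w$ has no zero in $(0,\tilde L]$. By (\ref{eq:g2}), its parameter $g$ equals $g_*$. It is therefore principal, and $\tilde L=\tau(g_*,\lambda)$. This proves (\ref{eq:Lth}).

It follows that $\Lth$ is strictly decreasing in $\lambda$ and equals $L$ at $\lambda_*$. At $\lambda_*$ the equation $\tau=L$ has the solution $g_*$, so Proposition \ref{prop:sym} gives $\lambda_*>\ls$. It also gives the stated range of existence.

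Finally, fix $L$ and let $s\downarrow2q+\e/2$ in (\ref{eq:branch}). Both $\alpha_j$ tend to $q+\e/2=\alpha_*(\lambda_*)$. A positive state is determined continuously by $\lambda$ and the $\alpha_j$, which gives the convergence. The formula for $\cN$ passes to the limit.
\end{proof}

\begin{prop}\label{prop:thresh}
The threshold $\Nth$ has the properties stated in Theorem \ref{thm:main}(IV).
\end{prop}

\begin{proof}
By scaling, $\Nth(\e,L)=\e\,\Nth(1,\e L)$, so we take $\e=1$. At threshold,
\[
R=q^2+\lambda_*^2y^2+cy^4,\qquad \lambda_*^2=3q^2+2q+\tfrac14,\qquad c=4q+2 .
\]
Since $R$ increases with $q$, we have $\mathrm{d}M/\mathrm{d}q<4/\sqrt c<2\sqrt2$. On the other hand $\mathrm{d}\lambda_*/\mathrm{d}q=(3q+1)/\lambda_*>\sqrt3$. So $\Nth$ increases with $q$, and hence decreases with $L$.

As $L\to0$ we have $q\to\infty$ and $R/q^2=1+3y^2+O(1/q)$. Thus
\[
2Lq=\frac{\ln(2+\sqrt3)}{\sqrt3}+O(1/q),\qquad \lambda_*=\sqrt3\,q+O(1),\qquad M=O(1).
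\]
This gives the first expansion.

As $L\to\infty$ we have $q\to0$ and $\lambda_*=\frac12+2q+O(q^2)$. The difference $(q^2+\lambda_*^2y^2)^{-1/2}-R^{-1/2}$ is uniformly bounded, so dominated convergence gives
\[
2L=\frac1{\lambda_*}\sinh^{-1}\frac{\lambda_*}q-\int_0^1\frac2y\left(1-\frac1{\sqrt{1+8y^2}}\right)\dd y+o(1)
=2\ln\frac1q-2\ln2+o(1).
\]
Hence $q\sim\mathrm{e}^{-L}/2$. Deleting the term $q^2$ from $R$ changes the integrand of $M$ by at most a constant times $\min(y,q^2/y)$. Therefore
\[
M=\sqrt{\lambda_*^2+c}-\lambda_*+O(q^2|\ln q|)=1+o(q),
\]
and $\Nth=4q+o(q)\sim2\mathrm{e}^{-L}$.
\end{proof}

\begin{rem}
For $q=\e/2$ the quartic $R$ is a perfect square. One finds $2\e L=\tan^{-1}2$, $\lambda_*=\sqrt2\,\e$ and $\Nth=(2\sqrt2-2+\tan^{-1}2)\,\e$. This is the special case in \cite{JW} in which the threshold state is constant between the wells.
\end{rem}

\section{The linearized problem and stability}\label{sec:stab}

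We bound $P$ from below with test functions cut from $\psi'$, which solves $\cL_+f=0$ away from the defects.

\begin{lem}\label{lem:test}
Let $f_1,f_2\in H^1$ be real and nonzero, with supports meeting in at most one point. Suppose that either $\cQ[f_j]<0$ for both $j$, or $\cQ[f_j]=0$ for both $j$ and the two functions vanish on a common half-line. Then $P\ge2$.
\end{lem}

\begin{proof}
The functions are orthogonal for $\cQ$, so the first case follows from the min-max principle. In the second case, choose $f\ne0$ in their span orthogonal to the lowest eigenfunction of $\cL_+$. If $P=1$, then $\cQ[f]=0$ forces $\cL_+f=0$. But a nonzero solution cannot vanish on a half-line.
\end{proof}

\begin{prop}\label{prop:index}
A positive bound state with $P=1$ is principal.
\end{prop}

\begin{proof}
We begin with two observations. First, let $f\not\equiv0$ solve $\cL_+f=0$ on $(-L,L)$. If $f$ has three zeros in $[-L,L]$, its restrictions to two consecutive nodal intervals, extended by zero, satisfy the second hypothesis of Lemma \ref{lem:test}. So $P=1$ allows at most two zeros.

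Second, suppose $f(z)=0$ for some $z\in(-L,L)$, and $f(L)\ne0$. Let $f_+$ equal $0$ for $x<z$, equal $f$ on $[z,L]$, and continue for $x>L$ as a multiple of $\psi'$. This is possible because $\alpha_2>0$. Since $(\psi''/\psi')(L^+)=(\lambda^2-2\alpha_2^2)/\alpha_2$, integration by parts gives
\be
\cQ[f_+]=f(L)^2\left(\frac{f'(L^-)}{f(L)}+2\alpha_2-\frac{\lambda^2}{\alpha_2}-\e\right).
\label{eq:Qf}
\ee
For $f=\psi'$ we have $f'/f=(2\alpha_2^2-\lambda^2)/(\e-\alpha_2)$ at $L^-$, and (\ref{eq:Qf}) becomes
\be
\cQ[f_+]=\frac{\e\rho_2}{\alpha_2}\,(\alpha_2-\e)(\lambda^2-3\alpha_2^2+\e\alpha_2).
\label{eq:Qpsi}
\ee
The same construction at the left defect gives a function $f_-$, with $\alpha_1,\rho_1$ in place of $\alpha_2,\rho_2$. There are now three cases.

\begin{enumerate}
\item {\it $\psi$ is asymmetric.} Suppose $n\ge1$. Then $2L>T$, so $\psi'$ has at least two zeros in $(-L,L)$. By the first observation it has exactly two zeros $z_1<z_2$ there, and none at the endpoints. The zeros are simple, so $\psi'(-L^+)$ and $\psi'(L^-)$ have the same sign. This says that $\e$ lies strictly between $\alpha_1$ and $\alpha_2$. So does $\alpha_*$. The expression (\ref{eq:Qpsi}) has the sign of $(\alpha_j-\e)(\alpha_*-\alpha_j)$, and is therefore negative for both $j$. Applying Lemma \ref{lem:test} to $f_-$ cut at $z_1$ and $f_+$ cut at $z_2$ gives $P\ge2$. Hence $n=0$.

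\item {\it $\psi$ is even and not constant between the wells.} The odd function $\psi'$ has no zero in $(0,L]$, since otherwise it would have three zeros. So $\alpha\ne\e$, and $\phi=w/(\e-\alpha)$ is positive on $(0,L]$. It satisfies (\ref{eq:phi}) for some real $g$, and (\ref{eq:g2}) holds. Take $f=\psi\phi$ and $z=0$. Then (\ref{eq:Qpsi}) and (\ref{eq:g2}) give
\be
\cQ[f_\pm]=\frac{\e\rho}{\alpha}\,(g-2\alpha+\e).
\label{eq:Qsym}
\ee
By Lemma \ref{lem:test}, $g\ge2\alpha-\e>0$. Hence $g_*\le g<g_0$, and $\psi$ is principal.

\item {\it $\psi$ is constant between the wells.} Then $\alpha=\e$, $\lambda^2=2\e^2$, and $\cL_+=-\partial_x^2-4\e^2$ on $(-L,L)$. The first observation, applied to $\sin2\e x$, gives $2\e L<\pi$. The function $\phi=\sin(2\e x)/\sin(2\e L)$ satisfies (\ref{eq:phi}). For $f=\psi\phi$, formula (\ref{eq:Qf}) again reduces to (\ref{eq:Qsym}), and we conclude as in case 2. \qedhere
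\end{enumerate}
\end{proof}

\begin{prop}\label{prop:kernel}
For a principal state with $P=1$, the kernel of $\cL_+$ is nontrivial if and only if $\lambda=\lambda_*$.
\end{prop}

\begin{proof}
The kernel has dimension at most one. Suppose first that $\psi$ is even, so that a kernel element is even or odd. An even one is orthogonal to the positive lowest eigenfunction, and so has at least three nodal intervals. Lemma \ref{lem:test} excludes this. An odd one is a multiple of $\psi\phi$ on $(0,L)$ and of $\psi'$ on $(L,\infty)$. Such a function satisfies the jump condition exactly when the bracket in (\ref{eq:Qf}) vanishes. By (\ref{eq:Qsym}) this means $g=g_*$, that is, $\lambda=\lambda_*$.

Now let $\psi$ be asymmetric. Vary $s$ at fixed $\lambda$ in Proposition \ref{prop:asym}(II), so that the distance $I$ between the wells varies. With $r=s^2-\lambda^2$ we have $R=r+\lambda^2y^2+cy^4$ and $h=cr$. Both increase with $s$, so $I_s<0$ and $h_s>0$.

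Let $\chi_1$ be the $s$-derivative of this family with the left well held at $-L$, and $\chi_2$ the derivative with the right well held at $L$. Then $\chi_1$ solves $\cL_+\chi=0$ on $(-\infty,L)$ and decays at $-\infty$. Likewise $\chi_2$ solves it on $(-L,\infty)$ and decays at $+\infty$. Between the wells the two families differ by a translation, so $\chi_2=\chi_1+I_s\psi'$. Differentiating the first integral gives
\[
\psi'\chi_1'-\psi''\chi_1=-h_s/2\ne0 .
\]
Thus $\chi_1$ and $\chi_2$ are linearly independent on $(-L,L)$. A kernel element would be proportional to both, and so must vanish.
\end{proof}

Substituting $\mathrm{e}^{\mathrm{i}\lambda^2t}(\psi+\xi+\mathrm{i}\eta)$ into (\ref{eq:GP}) gives the linearized system
\be
\xi_t=\cL_-\eta,\qquad \eta_t=-\cL_+\xi .
\label{eq:lin}
\ee
The next result is the criterion of Jones \cite{Jones} and Grillakis \cite{Gr}. We give a proof which covers point defects. For the nonlinear part we use the following theorem of Henry, Perez and Wreszinski \cite{HPW}. Suppose a map $\Phi$, defined near $0$ in a Banach space, satisfies $\Phi(f)=Af+O(\|f\|^2)$, where $A$ is bounded and linear with spectral radius greater than one. Then $0$ is an unstable fixed point of $\Phi$.

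\begin{prop}\label{prop:unst}
If $\psi$ is a positive bound state with $P\ge2$, then (\ref{eq:lin}) has a real eigenvalue $\gamma>0$, and $\psi$ is orbitally unstable.
\end{prop}

\begin{proof}
Since $\psi>0$ and $\cL_-\psi=0$, the operator $\cL_-$ is positive and invertible on $X=\{\psi\}^\perp$. Let $\Pi$ be the orthogonal projection onto $X$. On $X$ consider
\[
G(\gamma)=\Pi\cL_+\Pi+\gamma^2\cL_-^{-1}=\cL_-+\gamma^2\cL_-^{-1}-4\Pi\psi^2\Pi .
\]
The last term is relatively compact, so the essential spectrum of $G(\gamma)$ lies in $[\lambda^2,\infty)$. The bottom of the spectrum is continuous in $\gamma$. It is negative at $\gamma=0$, because $P\ge2$. It is positive for large $\gamma$, because $G(\gamma)\ge2\gamma-4\|\psi\|_\infty^2$. Hence $G(\gamma)\xi=0$ for some $\gamma>0$ and $\xi\ne0$. Then $\eta=-\cL_+\xi/\gamma$ differs from $\gamma\cL_-^{-1}\xi$ by a multiple of $\psi$. So $\cL_-\eta=\gamma\xi$, and $\gamma$ is an eigenvalue of (\ref{eq:lin}).

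Let $\Phi$ be the time-one map of (\ref{eq:GP}) in the rotating frame. It is smooth on $H^1$, commutes with phase rotations, and fixes $\psi$. Near the circle $\{\mathrm{e}^{\mathrm{i}\theta}\psi\}$, let $\pi(f)$ be the phase rotation of $f$ for which $\int\psi\,\pi(f)>0$. Then $\pi\Phi$ maps a neighborhood of $\psi$ in the real hyperplane $\{\mathrm{Im}\int\psi f=0\}$ smoothly into that hyperplane, and $(\pi\Phi)^m=\pi\Phi^m$.

The derivative of $\pi\Phi$ at $\psi$ is the map induced by $D\Phi(\psi)$ on $H^1/\mathbb{R}\mathrm{i}\psi$. It has the eigenvalue $\mathrm{e}^\gamma>1$. By \cite{HPW}, $\psi$ is unstable for $\pi\Phi$. Since $\pi$ is continuous and sends the whole circle to $\psi$, this is orbital instability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:sym}, \ref{prop:asymmass} and \ref{prop:join}, there is one principal state $\psi_\lambda$, up to reflection, for each $\lambda>\ls$, and there are no others. It is even exactly when $\lambda\le\lambda_*$. By Propositions \ref{prop:symmass}, \ref{prop:asymmass} and \ref{prop:join}, $\cN[\psi_\lambda]$ is continuous and strictly increasing. It has positive derivative for $\lambda\ne\lambda_*$ and equals $\Nth$ at $\lambda_*$.

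By Propositions \ref{prop:var}(II) and \ref{prop:index}, every local minimizer, and in particular every ground state, is principal up to phase. Conversely, given $\psi_\lambda$, there is a ground state with the same boson number. That ground state is principal, so by strict monotonicity it is $\psi_\lambda$ up to phase and reflection. This proves (I). It also shows that $\cN[\psi_\lambda]$ takes every positive value, and that $P=1$ for every $\psi_\lambda$.

The statement about the kernel in (II) now follows from Proposition \ref{prop:kernel}. On the asymmetric branch $|\rho_2-\rho_1|=(s+\e/2)\sqrt\Delta$. Both $\Delta$ and $\cN-\Nth$ vanish at $s=2q+\e/2$ with positive derivative. This gives the square root law and completes (II).

The ground states with given $\cN$ form one circle, or two disjoint circles. This set is stable by Proposition \ref{prop:var}(I). Solutions are continuous in time, so each circle is stable. Any other positive bound state is not principal. It therefore has $P\ge2$ by Proposition \ref{prop:index}, and Proposition \ref{prop:unst} applies. This proves (III). Part (IV) is Proposition \ref{prop:thresh}.
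\end{proof}

\appendix
\section{Well-posedness and the variational problem}

\noindent{\it Well-posedness:}\ The operator $-\partial_x^2+\e v$ is self-adjoint with form domain $H^1$, so its propagator is a bounded group on $H^1$. The cubic term is a smooth map of the algebra $H^1$, regarded as a real space, into itself. The contraction principle gives local solutions which depend smoothly on their data. Conservation of $\cH$ and $\cN$, together with $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$, makes them global; see \cite{Caz} and the appendix of \cite{JW}.

\begin{proof}[Proof of Proposition \ref{prop:var}]
(I) Let $E(N)$ be the infimum of $\cH$ on $\{\cN=N\}$, and let $E_0(N)$ be the corresponding infimum for $\e=0$. The latter equals $-N^3/12$ and is attained by the soliton. Testing with the soliton gives $E(N)<E_0(N)$.

A minimizing sequence $f_j$ is bounded in $H^1$. Pass to a subsequence converging weakly, and pointwise, to $f$, and put $m=\cN[f]\le N$. The values at $\pm L$ converge, so the Brezis-Lieb lemma \cite{BL} gives
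\[
E(N)\ge\cH[f]+E_0(N-m).
\]
Rescaling the amplitude of $f$ shows that $\cH[f]\ge(m/N)E(N)$. Also $E_0(N-m)\ge(1-m/N)E_0(N)$. Hence $(1-m/N)(E(N)-E_0(N))\ge0$, which forces $m=N$.

Thus $f_j\to f$ in $L^2$ and $L^4$, and $f$ is a minimizer. Convergence of the energies then gives convergence in $H^1$. Compactness of minimizing sequences and the conservation laws imply stability of the set of minimizers, by the argument of Cazenave and Lions \cite{CL}.

(II) A local minimizer $\psi$ solves $-\psi''+\e v\psi-2|\psi|^2\psi=-\mu\psi$ for some real $\mu$. The current $\mathrm{Im}(\bar\psi\psi')$ is constant on $\mathbb{R}$ and integrable, so it vanishes. By uniqueness for the initial value problem, $\psi$ is real up to a constant phase. For $x>L$ we have $\psi'^2=\mu\psi^2-\psi^4$ and $\psi\not\equiv0$, so $\mu=\lambda^2>0$.

The second variation $\cQ[\xi]+\langle\cL_-\eta,\eta\rangle$ is nonnegative for all real $\xi,\eta\in H^1$ with $\xi\perp\psi$. Thus $P\le1$ and $\cL_-\ge0$. Since $\cL_-\psi=0$, the function $\psi$ is the lowest eigenfunction of $\cL_-$, and has no zeros.
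\end{proof}

\end{document}
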